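\documentclass[10pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}

\newcommand\fR{\mathbf{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the parabolic BMO estimate]
{A short proof of the parabolic BMO estimate for pseudo-differential
operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the estimates
$$
\|(-\Delta)^{\gamma/2}u\|_{BMO(\fR^{d+1})}
\leq N\|u_t-A(t)u\|_{L_\infty(\fR^{d+1})}
$$
and, for $1<p<\infty$,
$$
\|u_t\|_{L_p(\fR^{d+1})}+\|(-\Delta)^{\gamma/2}u\|_{L_p(\fR^{d+1})}
\leq N\|u_t-A(t)u\|_{L_p(\fR^{d+1})},
$$
which are due to I.~Kim, K.-H.~Kim and S.~Lim. The operator $A(t)$ has any
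order $\gamma>0$, and its symbol is only measurable in time and has
$\lfloor d/2\rfloor+1$ derivatives in frequency. Instead of checking
singular integral conditions on the kernel, we cut the symbol at the
frequency determined by a given cylinder and control both pieces by one
consequence of Plancherel's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $A(t)=a^{ij}(t)D_iD_j$ be uniformly elliptic, with bounded measurable
coefficients. A basic fact in the theory of parabolic equations (see
\cite{Kr}) is that
$$
\|\Delta u\|_{L_p(\fR^{d+1})}\leq N\|u_t-A(t)u\|_{L_p(\fR^{d+1})},
\quad 1<p<\infty,\quad u\in C_c^\infty(\fR^{d+1}).
$$
Kim, Kim and Lim \cite{KKL} extended this to operators of any order
$\gamma>0$ whose symbols $\psi(t,\xi)$ are measurable in $t$ and satisfy
$$
\Re[\psi(t,\xi)]\leq-\nu|\xi|^\gamma,\qquad
|D_\xi^\alpha\psi(t,\xi)|\leq\nu^{-1}|\xi|^{\gamma-|\alpha|},
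\quad|\alpha|\leq d_0:=\lfloor d/2\rfloor+1.
$$
They obtained the extension from the endpoint estimate
\begin{equation}\label{intro bmo}
\|(-\Delta)^{\gamma/2}u\|_{BMO(\fR^{d+1})}
\leq N\|u_t-A(t)u\|_{L_\infty(\fR^{d+1})}.
\end{equation}
The purpose of this article is to prove these results, under the same
hypotheses, by a much shorter argument.

The proof in \cite{KKL} has two stages. First, three integral conditions on
a kernel are shown to imply a BMO estimate. Second, the conditions are
checked for the kernel of the map
$\cG:u_t-A(t)u\mapsto(-\Delta)^{\gamma/2}u$. The second stage is the hard
one. The symbol of this kernel is singular at $\xi=0$ and in general does not
belong to $W_2^{d_0}(\fR^d)$. One therefore has to estimate its fractional
derivatives through the integral formula for the fractional Laplacian, with
cases depending on $d$ modulo $4$.

We need neither stage. By scaling it is enough to consider the unit cylinder
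$Q$. We leave the right-hand side $f$ whole and split $\cG$ at $|\xi|\sim1$.
The high-frequency part of $\cG f$ is bounded in $L_1(Q)$. The low-frequency
part is Lipschitz continuous, being a geometric series of rescaled copies of
the piece with $1/2\leq|\xi|\leq2$. Thus derivatives of the symbol are needed
only for $|\xi|\geq1/2$. There the symbol has no singularity and decays
exponentially in time, so that both assertions follow from the elementary
inequality
\begin{equation}\label{intro key}
\Big|\iint V(s,\xi)\hat f(s,\xi)\,d\xi ds\Big|
\leq N\|f\|_{L_\infty(\fR^{d+1})}
\sum_{|\alpha|\leq d_0}\|(1+|s|)D_\xi^\alpha V\|_{L_2(\fR^{d+1})}.
\end{equation}
No fractional derivative of the symbol, H\"ormander condition, or dyadic
decomposition of the high frequencies is involved.

The criterion for general kernels is the other main result of \cite{KKL}.
Although we do not use it, we include a brief proof along classical lines, so
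that both theorems of that paper are covered.

We now comment on earlier work. Zhang \cite{Z} proved an $L_\infty$--BMO
estimate for time-independent L\'evy-type operators of order less than two.
For the present symbols, $L_q(L_p)$-estimates were derived in \cite{KKL2}
from the H\"ormander condition, using the fractional derivative lemma of
\cite{KKL}. Estimates in Lipschitz spaces are proved in \cite{K}. Choi and Kim
\cite{CK} deduced weighted estimates from kernel bounds, assuming at least
$d_0+1$ derivatives of the symbol. Gallarati and Veraar \cite{GV} treat
maximal $L_p$-regularity with measurable time dependence by means of the
$H^\infty$-calculus and $R$-boundedness.

The ideas we combine are classical. Proving an $L_\infty$--BMO bound by
cutting the symbol at a frequency fixed by the ball, with a gradient bound
below the cut and an $L_2$ bound above it, goes back to C.~Fefferman \cite{F};
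see also \cite{CT}. Inequality \eqref{intro key} is Bernstein's argument for
the integrability of Fourier transforms. Lemma \ref{high} is modeled on the
proof that multipliers send atoms to molecules \cite{TW}, and Lemma
\ref{annulus} is close to the bound for dyadic pieces in \cite[Section 4]{K}.
The $L_2$ estimate, the interpolation and the duality are standard and play
the same roles as in \cite{KKL}. Our contribution is the observation that
Fefferman's splitting works for parabolic cylinders and time-measurable
symbols, with \eqref{intro key} handling both halves.

We close this section with our notation. Functions are complex-valued,
$\|\cdot\|_p$ is the norm of $L_p(\fR^{d+1})$, and $I$ denotes an indicator.
The open ball in $\fR^d$ with center $x$ and radius $r$ is $B_r(x)$, and
$B_r:=B_r(0)$. The Fourier transform acts on the $d$-dimensional variable
only:
$$
\hat f(t,\xi)=\cF(f(t,\cdot))(\xi):=\int_{\fR^d}e^{-ix\cdot\xi}f(t,x)\,dx.
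$$
Integrals without limits are taken over the whole space. The constant $N$ may
change from line to line. Results of \cite{KKL} are numbered as in its arXiv
version.

\section{Main results}

Let $\gamma>0$. For $c>0$ and $(t_0,x_0)\in\fR^{d+1}$ put
$Q_c(t_0,x_0):=(t_0-c^\gamma,t_0+c^\gamma)\times B_c(x_0)$, and define
$$
\|h\|_{BMO}:=\sup_Q\frac1{|Q|}\int_Q|h-h_Q|\,dxdt,\qquad
h_Q:=\frac1{|Q|}\int_Qh\,dxdt,
$$
where $Q$ runs over these cylinders. Note that
\begin{equation}\label{any constant}
\int_Q|h-h_Q|\,dxdt\leq2\int_Q|h-a|\,dxdt\quad\text{for every constant }a.
\end{equation}

Let $A(t)v:=\cF^{-1}(\psi(t,\cdot)\hat v)$, where $\psi$ is a measurable
function on $\fR^{d+1}$.

\begin{assumption}\label{as symbol}
For some $\nu>0$ and all $t\in\fR$, $\xi\neq0$ and $|\alpha|\leq d_0$,
$$
\Re[\psi(t,\xi)]\leq-\nu|\xi|^\gamma,\qquad
|D_\xi^\alpha\psi(t,\xi)|\leq\nu^{-1}|\xi|^{\gamma-|\alpha|}.
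$$
\end{assumption}

The derivatives may be classical or weak; this makes no difference below. For
$f\in C_c^\infty(\fR^{d+1})$ set
\begin{gather*}
m(t,s,\xi):=I_{s<t}\,|\xi|^\gamma\exp\Big(\int_s^t\psi(r,\xi)\,dr\Big),\\
\cG f(t,x):=\int_{-\infty}^t
\cF^{-1}\big(m(t,s,\cdot)\hat f(s,\cdot)\big)(x)\,ds.
\end{gather*}
This is the operator of \cite{KKL}, whose kernel is $\cF^{-1}m(t,s,\cdot)$.
The following theorem contains \cite[Theorem 2.6]{KKL} and \eqref{intro bmo}.

\begin{thm}\label{main}
Suppose that Assumption \ref{as symbol} is satisfied, and let $1<p<\infty$.

(i) If $f\in C_c^\infty(\fR^{d+1})$, then
$$
\|\cG f\|_{BMO}\leq N(d,\gamma,\nu)\|f\|_\infty.
$$

(ii) If $u\in C_c^\infty(\fR^{d+1})$, then \eqref{intro bmo} holds with
$N=N(d,\gamma,\nu)$, and
\begin{equation}\label{lp}
\|u_t\|_p+\|(-\Delta)^{\gamma/2}u\|_p\leq N(d,\gamma,\nu,p)\|u_t-A(t)u\|_p.
\end{equation}
\end{thm}

We turn to general kernels. Let $K(t,s,x)$ be measurable on $\fR^{d+2}$ and
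integrable in $x$ whenever $s<t$, and put
$$
\cK f(t,x):=\int_{-\infty}^tK(t,s,\cdot)*f(s,\cdot)(x)\,ds.
$$

\begin{assumption}\label{as fourier}
For $s<t$ we have $|\hat K(t,s,\xi)|\leq H(t-s,\xi)$, where $H$ is measurable
and $N_0:=\sup_\xi\int_0^\infty H(\tau,\xi)\,d\tau<\infty$.
\end{assumption}

\begin{assumption}\label{as kernel}
For some nondecreasing $\varphi:(0,\infty)\to[0,\infty)$ and all $t>r>a$,
$c>0$ and $y\neq0$,
\begin{align}
\int_a^t\int_{|z|\geq c}|K(t,s,z)|\,dzds
&\leq\varphi\big((t-a)c^{-\gamma}\big),\label{k1}\\
\int_{-\infty}^a\int|K(t,s,z)-K(r,s,z)|\,dzds
&\leq\varphi\big((t-r)(r-a)^{-1}\big),\label{k2}\\
\int_{-\infty}^a\int|K(r,s,z+y)-K(r,s,z)|\,dzds
&\leq\varphi\big(|y|(r-a)^{-1/\gamma}\big).\label{k3}
\end{align}
\end{assumption}

The next statement is \cite[Theorem 2.4]{KKL}.

\begin{thm}\label{kernel thm}
Under Assumptions \ref{as fourier} and \ref{as kernel}, for $2\leq p<\infty$
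and $f\in C_c^\infty(\fR^{d+1})$,
$$
\|\cK f\|_{BMO}\leq N(d,N_0,\varphi)\|f\|_\infty,\qquad
\|\cK f\|_p\leq N(d,\gamma,p,N_0,\varphi)\|f\|_p.
$$
\end{thm}

Theorem \ref{main} is proved in Section \ref{sec main} and Theorem
\ref{kernel thm} in Section \ref{sec kernel}. The two sections are
independent of each other.

\section{Some fundamental estimates}

This section collects three standard facts. The first is the $L_2$ estimate.

\begin{lemma}\label{l2}
Let $M$ and $H$ be measurable, and suppose that
$$
|M(t,s,\xi)|\leq I_{s<t}H(t-s,\xi),\qquad
\sup_\xi\int_0^\infty H(\tau,\xi)\,d\tau\leq N_0.
$$
Then the formula $\widehat{Tf}(t,\xi):=\int M(t,s,\xi)\hat f(s,\xi)\,ds$
defines an operator on $L_2(\fR^{d+1})$ of norm at most $N_0$. If in addition
\begin{equation}\label{dominated}
|\hat f(s,\xi)|\leq F(\xi)\quad\text{for some }F\in L_1(\fR^d),
\end{equation}
then $Tf$ is bounded and is given by the absolutely convergent integral
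\begin{equation}\label{formula}
Tf(t,x)=(2\pi)^{-d}\iint e^{ix\cdot\xi}M(t,s,\xi)\hat f(s,\xi)\,d\xi ds.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\xi$, Young's inequality in time gives
$\|\widehat{Tf}(\cdot,\xi)\|_{L_2(\fR)}\leq N_0\|\hat f(\cdot,\xi)\|_{L_2(\fR)}$.
Square, integrate in $\xi$, and use Plancherel's theorem. The second assertion
holds because $\iint|M\hat f|\,d\xi ds\leq N_0\int F\,d\xi$.
\end{proof}

Every $f\in C_c^\infty(\fR^{d+1})$ satisfies \eqref{dominated}. By
\eqref{formula}, $\cG$ and $\cK$ are the operators $T$ with $M=m$ and
$M=I_{s<t}\hat K$, respectively. We extend them to $L_2(\fR^{d+1})$ in this
way.

Next we prove \eqref{intro key}. For a measurable function $V(s,\xi)$ with
$d_0$ weak derivatives in $\xi$, write
$$
[V]:=\sum_{|\alpha|\leq d_0}\|(1+|s|)D_\xi^\alpha V\|_2.
$$

\begin{lemma}\label{key}
If $[V]<\infty$ and $f\in C_c^\infty(\fR^{d+1})$, then
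$$
\Big|\iint V\hat f\,d\xi ds\Big|\leq N(d)\,[V]\,\|f\|_\infty.
$$
\end{lemma}

\begin{proof}
Let $v(s,\cdot):=\cF(V(s,\cdot))$ and $\rho(s,x):=(1+|s|)(1+|x|)^{d_0}$. The
integral equals $\iint vf\,dxds$, so it is at most
$\|\rho v\|_2\|\rho^{-1}\|_2\|f\|_\infty$ in absolute value. Here
$\|\rho^{-1}\|_2<\infty$ since $2d_0>d$. Also $\|\rho v\|_2\leq N[V]$ by
Plancherel's theorem, since
$(1+|x|)^{d_0}\leq N\sum_{|\alpha|\leq d_0}|x^\alpha|$.
\end{proof}

The third fact is interpolation between $L_2$ and BMO. As in \cite{KKL2},
consider the boxes
$$
2^{-\lfloor k\gamma\rfloor}[i_0,i_0+1)\times\prod_{j=1}^d2^{-k}[i_j,i_j+1),
\qquad k,i_0,\dots,i_d\in\bZ.
$$
For each $k$ they partition $\fR^{d+1}$, and each box of generation $k$ is the
union of at most $2^{d+\gamma+1}$ boxes of generation $k+1$. They form a
filtration of partitions in the sense of \cite[Section 3.1]{Kr}. Let
$h^\sharp(t,x)$ be the supremum of the mean oscillations of $h$ over the boxes
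containing $(t,x)$. The maximal theorem and the Fefferman--Stein theorem
\cite[Section 3.2]{Kr} state that
\begin{equation}\label{fs}
N^{-1}\|h\|_p\leq\|h^\sharp\|_p\leq N\|h\|_p
\quad\text{for }h\in L_p(\fR^{d+1}),\ 1<p<\infty,
\end{equation}
with $N=N(d,\gamma,p)$. A box of generation $k$ lies in a cylinder of radius
$\sqrt d\,2^{-k}$ and of comparable measure. Hence
$\|h^\sharp\|_\infty\leq N(d,\gamma)\|h\|_{BMO}$.

\begin{lemma}\label{interpolation}
Let $T$ be as in Lemma \ref{l2}, and suppose that
$\|Tf\|_{BMO}\leq N_1\|f\|_\infty$ for all $f\in C_c^\infty(\fR^{d+1})$. Then
the same inequality holds for all $f\in L_2\cap L_\infty$, and
$$
\|Tf\|_p\leq N(d,\gamma,p,N_0,N_1)\|f\|_p,\qquad
2\leq p<\infty,\quad f\in L_2\cap L_p.
$$
\end{lemma}

\begin{proof}
Any $f\in L_2\cap L_\infty$ is the $L_2$-limit of functions
$f_k\in C_c^\infty$ with $\|f_k\|_\infty\leq\|f\|_\infty$. Then $Tf_k\to Tf$
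in $L_1(Q)$ for each cylinder $Q$, which gives the first claim. In particular
$\|(Tf)^\sharp\|_\infty\leq N_2\|f\|_\infty$ with some
$N_2=N_2(d,\gamma,N_1)>0$.

For the second claim we may assume that $p>2$ and, by density, that
$f\in C_c^\infty$. Following Marcinkiewicz, split $f$ at height $\lambda>0$.
Chebyshev's inequality, \eqref{fs} with exponent $2$, and Lemma \ref{l2} give
$$
\big|\{(Tf)^\sharp>2N_2\lambda\}\big|
\leq\big|\{(T(fI_{|f|>\lambda}))^\sharp>N_2\lambda\}\big|
\leq N\lambda^{-2}\|fI_{|f|>\lambda}\|_2^2.
$$
Multiplying by $\lambda^{p-1}$ and integrating, we get
$\|(Tf)^\sharp\|_p\leq N\|f\|_p$. Since $Tf\in L_2\cap L_\infty\subset L_p$ by
Lemma \ref{l2}, we conclude by \eqref{fs}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec main}

Until Part II, $f\in C_c^\infty(\fR^{d+1})$ and $N=N(d,\gamma,\nu)$. Put
$$
H(\tau,\xi):=I_{\tau>0}\,|\xi|^\gamma e^{-\nu\tau|\xi|^\gamma/2}.
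$$
Then $|m(t,s,\xi)|\leq H(t-s,\xi)$ and $\int H\,d\tau\leq2/\nu$, so Lemma
\ref{l2} applies to $m$. Moreover,
\begin{equation}\label{symbol bound}
|D_\xi^\alpha m(t,s,\xi)|\leq NH(t-s,\xi)
\quad\text{for }|\xi|\geq1/2,\ |\alpha|\leq d_0.
\end{equation}
Indeed, let $s<t$, $\Psi:=\int_s^t\psi(r,\xi)\,dr$ and $z:=(t-s)|\xi|^\gamma$.
Then $D_\xi^\alpha m$ is a linear combination of terms
$$
e^\Psi\,D^{\beta_0}(|\xi|^\gamma)\,D^{\beta_1}\Psi\cdots D^{\beta_k}\Psi,
\qquad\beta_0+\dots+\beta_k=\alpha,\quad0\leq k\leq|\alpha|.
$$
Each term is bounded by $N|\xi|^{\gamma-|\alpha|}z^ke^{-\nu z}$, and
$z^ke^{-\nu z}\leq Ne^{-\nu z/2}$.

For a bounded function $\eta(\xi)$, let $\cG_\eta$ be the operator
\eqref{formula} with $M=\eta m$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on
$B_1$, and let $\phi(\xi):=\chi(\xi)-\chi(2\xi)$, which is supported in
$\{1/2\leq|\xi|\leq2\}$. Write $Q:=Q_1(0,0)$. We start with the high
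frequencies.

\begin{lemma}\label{high}
We have $\int_Q|\cG_{1-\chi}f|\,dxdt\leq N\|f\|_\infty$.
\end{lemma}

\begin{proof}
Let $g$ be measurable with $|g|\leq I_Q$, and put
$\check g(t,\cdot):=\cF^{-1}(g(t,\cdot))$. By \eqref{formula} and Fubini's
theorem,
$$
\iint g\,\cG_{1-\chi}f\,dxdt=\iint V\hat f\,d\xi ds,\qquad
V(s,\xi):=(1-\chi(\xi))\int_{-1}^1m(t,s,\xi)\check g(t,\xi)\,dt.
$$
In view of Lemma \ref{key}, it suffices to show that $[V]\leq N$.

Let $G:=\sum_{|\beta|\leq d_0}|D_\xi^\beta\check g|$. Plancherel's theorem
gives $\|G\|_2\leq N\sum_{|\beta|\leq d_0}\|x^\beta g\|_2\leq N$. If $|t|<1$
and $s<t$, then $1+|s|\leq2+t-s$. Hence, by the Leibniz rule and
\eqref{symbol bound}, for $|\alpha|\leq d_0$,
$$
(1+|s|)|D_\xi^\alpha V(s,\xi)|
\leq NI_{|\xi|\geq1}\int(2+t-s)H(t-s,\xi)\,G(t,\xi)\,dt.
$$
For $|\xi|\geq1$ we have
$$
\int(2+\tau)H(\tau,\xi)\,d\tau=4\nu^{-1}+4\nu^{-2}|\xi|^{-\gamma}\leq N.
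$$
So Young's inequality in time, for each fixed $\xi$, yields
$[V]\leq N\|G\|_2\leq N$.
\end{proof}

The piece with frequencies of size one is Lipschitz continuous.

\begin{lemma}\label{annulus}
For all $(t,x)\in\fR^{d+1}$,
$$
|\cG_\phi f(t,x)-\cG_\phi f(0,0)|\leq N(|t|+|x|)\|f\|_\infty.
$$
\end{lemma}

\begin{proof}
Let $w(t,\xi):=\int m(t,s,\xi)\hat f(s,\xi)\,ds$ and
$h:=\cG_\phi f=\cF^{-1}(\phi w)$. For $\xi\neq0$, the function $w$ is
absolutely continuous in $t$ and $w_t=\psi w+|\xi|^\gamma\hat f$ for almost
all $t$. Both $w$ and $w_t$ are bounded on $\fR\times\operatorname{supp}\phi$.
Therefore $h$ is smooth in $x$ and absolutely continuous in $t$, with
$$
D_kh=\cF^{-1}(i\xi^k\phi w),\qquad
h_t=\cF^{-1}(\psi\phi w)+\cF^{-1}(|\xi|^\gamma\phi)*f(t,\cdot).
$$
It is enough to bound these derivatives by $N\|f\|_\infty$. For the last term
this is clear, since $\cF^{-1}(|\xi|^\gamma\phi)$ is a Schwartz function.

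For the other terms, fix $(t,x)$ and let $b(\xi)$ be $i\xi^k$ or
$\psi(t,\xi)$. With $\tilde f(s,y):=f(t+s,x+y)$ and
$V(s,\xi):=b(\xi)\phi(\xi)m(t,t+s,\xi)$ we have
$$
\cF^{-1}\big(b\phi w(t,\cdot)\big)(x)
=(2\pi)^{-d}\iint V\,\cF\tilde f\,d\xi ds.
$$
The derivatives of $b\phi$ up to order $d_0$ are bounded by $N$. So
\eqref{symbol bound} gives
$$
|D_\xi^\alpha V(s,\xi)|\leq NI_{|\xi|\leq2}\exp(-\nu2^{-\gamma-1}|s|),
\qquad|\alpha|\leq d_0.
$$
Thus $[V]\leq N$, and Lemma \ref{key} gives the required bound.
\end{proof}

\noindent{\bf Part I.} We prove (i). Given $c>0$ and $(t_0,x_0)$, put
$$
f_c(t,x):=f(t_0+c^\gamma t,x_0+cx),\qquad
\psi_c(t,\xi):=c^\gamma\psi(t_0+c^\gamma t,\xi/c).
$$
The symbol $\psi_c$ satisfies Assumption \ref{as symbol} with the same $\nu$.
Indicating the symbol by a superscript and changing variables in
\eqref{formula}, we find
\begin{equation}\label{scaling}
(\cG^\psi_\eta f)(t_0+c^\gamma t,x_0+cx)
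=(\cG^{\psi_c}_{\eta(\cdot/c)}f_c)(t,x).
\end{equation}
The case $\eta=1$ shows that it suffices to estimate the mean oscillation of
$\cG f$ on $Q$.

Let $h_j:=\cG_{\phi(2^j\cdot)}f$ for $j\geq0$. Lemma \ref{annulus} and
\eqref{scaling}, with $c=2^j$ and $(t_0,x_0)=(0,0)$, give
$$
|h_j(t,x)-h_j(0,0)|\leq N(2^{-j\gamma}+2^{-j})\|f\|_\infty,\qquad(t,x)\in Q.
$$
The sums $\sum_{j=0}^J\phi(2^j\xi)=\chi(\xi)-\chi(2^{J+1}\xi)$ converge
boundedly to $\chi(\xi)$ for $\xi\neq0$. Hence $\cG_\chi f=\sum_jh_j$
pointwise, by dominated convergence in \eqref{formula}. It follows that
$|\cG_\chi f-a|\leq N\|f\|_\infty$ on $Q$, where $a:=\cG_\chi f(0,0)$. Adding
the bound of Lemma \ref{high}, we obtain
$$
\int_Q|\cG f-a|\,dxdt\leq N\|f\|_\infty.
$$
By \eqref{any constant}, this proves (i).

\medskip

\noindent{\bf Part II.} We prove (ii). By (i) and Lemma \ref{interpolation},
the BMO estimate holds for all $f\in L_2\cap L_\infty$, and for $p\geq2$
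\begin{equation}\label{g lp}
\|\cG f\|_p\leq N(d,\gamma,\nu,p)\|f\|_p,\qquad f\in L_2\cap L_p.
\end{equation}
Let $Rf(t,x):=f(-t,x)$, and let $\cG^*$ be the adjoint of $\cG$ in $L_2$. By
Parseval's identity, $R\cG^*R$ is the operator of Lemma \ref{l2} with
$$
M(t,s,\xi)=\overline{m(-s,-t,\xi)}
=I_{s<t}\,|\xi|^\gamma\exp\Big(\int_s^t\overline{\psi(-r,\xi)}\,dr\Big).
$$
Since $\overline{\psi(-t,\xi)}$ satisfies Assumption \ref{as symbol}, the
operator $\cG^*$ also obeys \eqref{g lp} for $p\geq2$. By duality,
\eqref{g lp} holds for all $p\in(1,\infty)$.

Now let $u\in C_c^\infty(\fR^{d+1})$ and $f:=u_t-A(t)u$. The function
$\hat f=\hat u_t-\psi\hat u$ vanishes for large $|t|$ and decays rapidly in
$\xi$, uniformly in $t$. Hence $f\in L_2\cap L_\infty$. Integrating the
identity
$$
\frac{\partial}{\partial s}\big(m(t,s,\xi)\hat u(s,\xi)\big)
=m(t,s,\xi)\hat f(s,\xi)
$$
over $s<t$, we get $(-\Delta)^{\gamma/2}u=\cG f$. This proves
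\eqref{intro bmo} and the bound for $(-\Delta)^{\gamma/2}u$ in \eqref{lp}.

It remains to bound $u_t=f+A(t)u$. Mikhlin's theorem
\cite[Theorem 6.2.7]{G} says that a function $b$ with
$|D^\alpha b(\xi)|\leq C|\xi|^{-|\alpha|}$ for $|\alpha|\leq d_0$ is a Fourier
multiplier on $L_p(\fR^d)$ of norm at most $N(d,p)C$. Applying it for each
fixed $t$ to $b=|\xi|^{-\gamma}\psi(t,\xi)$ gives
$\|A(t)u\|_p\leq N\|(-\Delta)^{\gamma/2}u\|_p$, and \eqref{lp} follows. \qed

\section{Proof of Theorem \ref{kernel thm}}\label{sec kernel}

By Lemma \ref{interpolation}, only the BMO estimate needs proof. Let
$f\in C_c^\infty(\fR^{d+1})$ with $\|f\|_\infty\leq1$, let $Q=Q_c(t_0,x_0)$,
and put $a:=t_0-2c^\gamma$. Take $\zeta\in C_c^\infty(B_{3c}(x_0))$ with
$0\leq\zeta\leq1$ and $\zeta=1$ on $B_{2c}(x_0)$. On $Q$ we have
$\cK f=\cK f_1+\cK f_2+\cK f_3$, where
$$
f_1:=\zeta fI_{a<s<t_0+c^\gamma},\qquad
f_2:=(1-\zeta)fI_{a<s<t_0+c^\gamma},\qquad
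f_3:=fI_{s\leq a}
$$
and $s$ is the time variable. Each $f_i$ satisfies \eqref{dominated}.

By the Cauchy--Schwarz inequality and Lemma \ref{l2},
$$
\int_Q|\cK f_1|\,dxdt\leq N_0|Q|^{1/2}\|f_1\|_2\leq N(d)N_0|Q|.
$$
If $(t,x)\in Q$, then $f_2(s,x-z)=0$ for $|z|<c$, and $t-a<3c^\gamma$. So
$|\cK f_2(t,x)|\leq\varphi(3)$ by \eqref{k1}. Finally, let
$(t,x),(r,y)\in Q$ with $r\leq t$. Then $r-a>c^\gamma$, $t-r<2c^\gamma$ and
$|x-y|<2c$, so that \eqref{k2} and \eqref{k3} give
$$
|\cK f_3(t,x)-\cK f_3(r,y)|
\leq\int_{-\infty}^a\int|K(t,s,x-z)-K(r,s,y-z)|\,dzds\leq2\varphi(2).
$$
These three bounds and \eqref{any constant}, used with the constant
$\cK f_3(t_0,x_0)$, complete the proof. \qed

\section{Applications}

The examples in \cite[Section 6]{KKL} are obtained by checking Assumption
\ref{as symbol}, so Theorem \ref{main} applies to them unchanged. We record
the two simplest ones,
$$
A_1(t):=(-1)^{l-1}\sum_{|\alpha|=|\beta|=l}a^{\alpha\beta}(t)D^{\alpha+\beta},
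\qquad A_2(t):=-a(t)(-\Delta)^{\gamma/2}.
$$

\begin{corollary}
Let $a^{\alpha\beta}$ and $a$ be bounded measurable functions such that, for
some $\delta>0$ and all $t$ and $\xi$,
$$
\sum_{|\alpha|=|\beta|=l}\Re[a^{\alpha\beta}(t)]\,\xi^{\alpha+\beta}
\geq\delta|\xi|^{2l},\qquad\Re[a(t)]\geq\delta.
$$
Then \eqref{intro bmo} and \eqref{lp} hold for $A_1(t)$ with $\gamma=2l$, and
for $A_2(t)$ with any $\gamma>0$.
\end{corollary}

\begin{proof}
The symbols are $-\sum a^{\alpha\beta}(t)\xi^{\alpha+\beta}$ and
$-a(t)|\xi|^\gamma$. Both satisfy Assumption \ref{as symbol}, with $\nu$
depending only on $d$, $\gamma$, $\delta$ and the bounds of the coefficients.
\end{proof}

\end{document}
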